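\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BE}{\mathbb E}
\newcommand{\BR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\clients}{\mathcal D}
\newcommand{\facilities}{\mathcal F}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\rd}{\rho_{\mathrm{disc}}}
\newcommand{\rc}{\rho_{\mathrm{cont}}}

\title{Limits of Linear Programming for Euclidean $k$-means and $k$-median, via Sampled Hamming Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In general metrics, rounding a linear program gives the optimal approximation ratio for $k$-median. We ask whether linear programs can similarly reach the hardness bounds for high-dimensional Euclidean clustering that follow from the Johnson Coverage Hypothesis, and we prove unconditionally that they cannot. No polynomial-size linear relaxation approximates Euclidean $k$-means within $2-\eps$ when candidate centers are given, or within $5/3-\eps$ when centers may lie anywhere. The corresponding hardness bounds are $1+2/e$ and $1+1/e$. For Euclidean $k$-median we obtain $1.309$ and $1.206$, again above the hardness bounds. Our instances come from sparse random subsets of a Hamming graph, which have the local geometry of an orthogonal tree but no large cut.

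On the algorithmic side, we give a deterministic $(2+\eps)$-approximation for continuous $k$-means on instances whose optimal clusters lie on spheres around their centroids. Its guarantee degrades smoothly with the radii of the clusters.
\end{abstract}

\section{Introduction}

In Euclidean $k$-means we are given a set $\clients\subset\BR^d$ of clients, and we choose $k$ centers to minimize the total squared distance from the clients to their nearest centers. In $k$-median the distances are not squared. The \emph{discrete} version of each problem takes its centers from a given set $\facilities$ of facilities, and the \emph{continuous} version allows any point of $\BR^d$. Throughout, both $k$ and $d$ are part of the input.

Most progress on these problems has come from one linear program (LP) and its dual. Building on Jain and Vazirani~\cite{JV} and Ahmadian et al.~\cite{ANSW}, Cohen-Addad, Esfandiari, Mirrokni, and Narayanan~\cite{CEMN} obtained ratios of $5.912$ for $k$-means and $2.406$ for $k$-median. They asked how far Euclidean geometry can be exploited. The best published ratios are now $11/3+\eps$ and $1.71955$~\cite{BGH2}. For $k$-median in general metrics the question of the best ratio is settled: a recent preprint~\cite{OAI} rounds the LP within $1+2/e+\eps$, which matches the hardness inherited from maximum coverage.

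Maximum coverage suggests targets in Euclidean space as well. Under the Johnson Coverage Hypothesis (JCH) of Cohen-Addad, Karthik, and Lee~\cite{CKL}, discrete $k$-means is hard to approximate below $1+2/e$, and continuous $k$-means below $1+1/e$. After the metric result, it is natural to hope that a better rounding, or a stronger LP, will meet these bounds. We show that neither can.

\subsection{Our Results}

Let $\gamma=4$ for $k$-means and $\gamma=\sqrt5-1$ for $k$-median, and define
\[\rd=1+\frac\gamma4,\qquad \rc=1+\frac\gamma6 .\]
These are our lower bounds. All four exceed the hardness known under JCH.

\begin{center}
\begin{tabular}{lcc}
Problem & Hardness under JCH~\cite{CKL} & Lower bound for LPs\\ \hline
discrete $k$-means & $1+2/e\approx1.736$ & $2$\\
continuous $k$-means & $1+1/e\approx1.368$ & $5/3$\\
discrete $k$-median & $1.27$ & $(3+\sqrt5)/4\approx1.309$\\
continuous $k$-median & $1.08$ & $(5+\sqrt5)/6\approx1.206$
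\end{tabular}
\end{center}

For the standard LP, the gap survives even a linear number of extra centers.

\begin{theorem}\label{thm:gap}
For either objective and every $\eps>0$, there is a Euclidean instance whose standard LP has value $L>0$ and which has the following property. For every $\delta\in[0,1]$, any set of at most $(1+\delta)k$ facilities costs at least $(\rd-2\delta-\eps)L$, and any set of at most $(1+\delta)k$ points of $\BR^d$ costs at least $(\rc-2\delta-\eps)L$.
\end{theorem}

Our main theorem extends the gap to every linear relaxation of polynomial size, in the usual model of extended formulations (Definition~\ref{def:lp}). This includes any constant number of rounds of the Sherali--Adams hierarchy.

\begin{theorem}\label{thm:main}
Fix either objective, $\eps>0$, and an integer $C\ge1$, and let $k$ be sufficiently large. For every linear relaxation of size at most $k^C$, with $k^2$ weighted clients and $2k$ facilities, there is a Euclidean instance on which its value $L$ satisfies the following. Any $k+C$ facilities cost at least $(\rd-\eps)L$, and any $k+C$ points of $\BR^d$ cost at least $(\rc-\eps)L$.
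\end{theorem}

Thus, for each of the four problems, either the JCH bound is not the approximation threshold, or the threshold is out of reach of polynomial-size linear relaxations.

In the fractional solutions behind Theorem~\ref{thm:gap}, all clients of a center are at the same distance from it. Our last result shows that when the optimal clusters look like this, continuous $k$-means can be approximated within $2+\eps$. For a finite set $K\subset\BR^d$ with centroid $z$, let $\cost(K)=\sum_{j\in K}\|j-z\|^2$ and $R(K)=\max_{j\in K}\|j-z\|$.

\begin{theorem}\label{thm:alg}
For every fixed $\eps>0$, a deterministic polynomial-time algorithm selects at most $k$ clients as centers, such that for every partition $K_1,\dots,K_k$ of the clients, its $k$-means cost is at most
\[\sum_{\ell=1}^k\Big(\cost(K_\ell)+(1+\eps)\,|K_\ell|\,R(K_\ell)^2\Big).\]
\end{theorem}

This beats the ratio $11/3$ whenever an optimal partition has $\sum_\ell|K_\ell|R(K_\ell)^2$ bounded away from, and below, $\frac83$ times its cost.

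These results do not determine the approximation threshold. We do not improve the worst-case ratio on general instances, and Theorems~\ref{thm:gap} and~\ref{thm:main} are not NP-hardness results. In particular, they leave open whether semidefinite programs with variables for pairs of facilities can do better.

\subsection{Related Work}

After~\cite{CEMN}, the ratio for Euclidean $k$-means was lowered to $5.83$~\cite{CCG25}, to $4+\eps$~\cite{CCG26,BGH1}, to $3+\ln2+\eps$~\cite{ACC}, and to $11/3+\eps$~\cite{BGH2}. Much less was known about integrality gaps. Grandoni et al.~\cite{GORSV} proved a gap of $1.2157$ for the standard LP for continuous $k$-means. In the discrete case, the familiar star instance has gap close to $2$, but one extra center removes this gap. It is therefore no obstacle to algorithms, which can eliminate a constant number of extra centers~\cite{LS,CEMN}. This is why our theorems allow extra centers.

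We use several earlier ideas. Placing a client on each edge of a triangle-free graph goes back to Awasthi et al.~\cite{ACKS}. Feige and Schechtman~\cite{FS} and Barak et al.~\cite{BHHS} showed that sampling vertices preserves the value of Max-Cut. We prove the version we need by the minimax argument for the dense model theorem~\cite{Gow,RTTV}. Our local distributions on graphs of high girth follow~\cite{FM,CMM}, and the passage to arbitrary LPs uses~\cite{CLRS,LRS}. The algorithm orders clients by fractional coverage, as Chakrabarty, Goyal, and Krishnaswamy~\cite{CGK} do for $k$-center with outliers, and finishes with pipage rounding~\cite{AS}.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation and defines the relaxations, and Section~\ref{sec:overview} explains the main ideas. Section~\ref{sec:gap} derives Theorem~\ref{thm:gap} from a geometric graph, which is built in Section~\ref{sec:graph}. Sections~\ref{sec:all} and~\ref{sec:alg} prove Theorems~\ref{thm:main} and~\ref{thm:alg}.

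\section{Preliminaries}\label{sec:prelim}

We write $d(x,y)=\|x-y\|$. The cost $c(x,y)$ is $d(x,y)^2$ for $k$-means and $d(x,y)$ for $k$-median. For a set $S$, the quantities $d(x,S)$ and $c(x,S)$ are minima over $S$. Let $c_0$ be the cost of distance $1/2$, so that $(1+\gamma)c_0$ is the cost of distance $\sqrt5/2$. The \emph{truncated cost} is
\[\bar c(x,S)=\min\big(c(x,S),\,(1+\gamma)c_0\big).\]
For $s\in[0,1]$ and $\eta\in[0,1/4]$ we have
\begin{equation}\label{eq:concave}
d(x,S)^2\ge\tfrac14+s-\eta\quad\Longrightarrow\quad \bar c(x,S)\ge c_0\,(1+\gamma s-4\eta).
\end{equation}
This is immediate for $k$-means. For $k$-median it follows from $\sqrt{1+4s-4\eta}\ge\sqrt{1+4s}-4\eta$ and the concavity of the square root.

We also use the standard variance bound. For points $v$ with positive weights $\omega_v$ of total $\Omega$, and any point $z$,
\begin{equation}\label{eq:variance}
\sum_v\omega_v\,d(v,z)^2\ \ge\ \frac1\Omega\sum_{\{u,v\}}\omega_u\omega_v\,d(u,v)^2,
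\end{equation}
where the last sum is over unordered pairs.

\subsection{Linear Relaxations}

The standard LP is
\[\text{minimize }\sum_{i\in\facilities,\,j\in\clients}x_{i,j}\,c(j,i)\quad\text{subject to}\quad\sum_ix_{i,j}=1,\quad 0\le x_{i,j}\le y_i,\quad\sum_iy_i\le k.\]
To define general relaxations, fix $k$ and index sets for the clients and facilities. A \emph{solution} opens at most $k$ facilities and assigns each client to one of them. An \emph{instance} gives every client and facility a position in some Euclidean space, and gives every client a nonnegative integer weight that multiplies its cost.

\begin{defn}\label{def:lp}
A \emph{linear relaxation of size $r$} consists of a polyhedron $P$ defined by $r$ inequalities and any number of equations, a point $p_\sigma\in P$ for each solution $\sigma$, and an affine function $\Lambda_{\mathcal I}$ for each instance $\mathcal I$. We require that $\Lambda_{\mathcal I}(p_\sigma)$ equal the cost of $\sigma$ in $\mathcal I$. The \emph{value} of the relaxation on $\mathcal I$ is $\inf_P\Lambda_{\mathcal I}$.
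\end{defn}

As in the standard LP, the instance enters only through the objective.

\subsection{Juntas and Nonnegative Rank}

A \emph{$t$-junta} is a function that depends on at most $t$ of its variables. The \emph{nonnegative rank} of a matrix is the least number of nonnegative rank-one matrices that sum to it. The following theorem of Lee, Raghavendra, and Steurer~\cite[Section 7]{LRS}, which builds on~\cite{CLRS}, is the only non-classical result we use without proof.

\begin{theorem}\label{thm:lift}
There is an absolute constant $\beta>0$ with the following property. Suppose $f:\{0,1\}^m\to\BR_{\ge0}$ is not a sum of nonnegative $t$-juntas. Consider the matrix with a row for each $m$-subset $I\subset[N]$, a column for each $\chi\in\{0,1\}^N$, and entries $f(\chi_I)$. For all sufficiently large $N$, its nonnegative rank is at least $N^{\beta t}$.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

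\paragraph{The factor 2:}
Consider $k$-means. Draw a graph with unit edges, put a facility at each vertex and a client at the midpoint of each edge, and let $k$ be half the number of vertices. The LP opens every vertex to extent $1/2$ and pays $1/4$ per client. If the graph has no cut much larger than half its edges, then any integral solution leaves about a quarter of the edges with neither endpoint open.

What matters is the price of such an edge. If the vertices form a regular simplex, it is $3/4$, and the gap is $3/2$. Suppose instead that the graph is triangle-free and non-adjacent vertices are at distance at least $\sqrt2$, as in a tree with orthogonal edges. Then the price is $5/4$, and the gap is $2$.

\paragraph{Finding the graph:}
These two requirements pull against each other. The hypercube has the right distances, but it is bipartite. The Hamming graph on $[q]^n$ has no large cut, but only because it is a union of large cliques. We keep a sparse random subset of its vertices. The sampling rate is low enough to destroy almost all short cycles, and high enough that the degrees still tend to infinity. The absence of large cuts survives the sampling, although the cliques that caused it do not.

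\paragraph{Arbitrary centers:}
An arbitrary center $z$ may lie between several vertices, or close to midpoints. We first show that, for almost every client, the cost is essentially at least $1/4$ plus the squared distance from the nearer endpoint to a center, with this distance capped at $1$. We then show that each center has one unit of influence to share among the nearby vertices, where influence at distance $r$ is measured by $1-3r^2+2r^3$. This bound is tight for every position of $z$ along an edge, and it leads to the constant $5/3$.

\paragraph{Stronger relaxations:}
Our graph has high girth, so it looks bipartite to any bounded set of variables. We take two copies of the instance and open each vertex in exactly one of them. The cost of such a solution is an affine function of the size of a cut, which lets us apply Theorem~\ref{thm:lift}.

\paragraph{The algorithm:}
We repeatedly take the client covered by the most remaining LP mass, move that mass onto it, and open it with probability equal to the mass. Because we always take the largest mass, every other client has already placed enough of its demand on earlier centers to absorb the risk that the new center stays closed. The rounding therefore loses nothing, and we pay only for moving the mass.

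\section{Integrality Gap for the Standard LP}\label{sec:gap}

\subsection{The instance and setup}

For an edge $e=uv$ of a graph drawn in $\BR^d$, let $j_e=(u+v)/2$. We prove the following proposition in Section~\ref{sec:graph}.

\begin{proposition}\label{prop:graph}
For every $\eta\in(0,1/4]$ and every integer $g\ge3$, there is a graph $G=(V,E)$ with $V\subset\BR^d$, $m=|V|\ge g$, and $E\neq\emptyset$, such that:
\begin{enumerate}
\item[(P1)] $G$ has no cycle of length at most $g$.
\item[(P2)] Adjacent vertices are at distance $1$. Distinct non-adjacent vertices are at distance at least $\sqrt2$.
\item[(P3)] Every set of $\mu m$ vertices contains at least $(\mu^2-\eta)|E|$ edges.
\item[(P4)] For every $S\subset\BR^d$ with $|S|\le2m$, all but at most $\eta|E|$ edges $e=uv$ satisfy
\[d(j_e,S)^2\ge\tfrac14+\min\big(d(u,S),\,d(v,S),\,1\big)^2-\eta.\]
\end{enumerate}
\end{proposition}

The instance has $\facilities=V$ and $\clients=\{j_e:e\in E\}$.

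\subsection{Main lemma}

\begin{lemma}\label{lem:main}
Let $G$ be as in Proposition~\ref{prop:graph}, with $g>2/\eta$. For $S\subset\BR^d$ with $|S|\le2m$, put $\Gamma(S)=\frac1{c_0|E|}\sum_{e\in E}\bar c(j_e,S)$. Then
\begin{align}
\Gamma(S)&\ge1+\gamma\Big(\frac34-\frac{|S|}m\Big)-21\eta&&\text{if }S\subset V,\label{eq:disc}\\
\Gamma(S)&\ge1+\gamma\Big(\frac12-\frac{2|S|}{3m}\Big)-21\eta&&\text{in general.}\label{eq:cont}
\end{align}
\end{lemma}

For \eqref{eq:cont} we need to limit what a single center can do. For $r\in[0,1]$, let $\psi(r)=1-3r^2+2r^3$.

\begin{lemma}\label{lem:center}
If $W\subset V$ induces a forest and $d(v,z)<1$ for all $v\in W$, then $\sum_{v\in W}\psi(d(v,z))\le1$.
\end{lemma}

\begin{proof}
Assume $W\neq\emptyset$. Let $\omega_v=1-d(v,z)\in(0,1]$, so that $\psi(d(v,z))=3\omega_v^2-2\omega_v^3$. Let $a$ be the largest weight, attained at $v^*$. Let $b$ be the sum of the other weights, and let $Q$ be the sum of their squares.

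Root the forest so that $v^*$ is a root. Charging each edge to its lower endpoint shows that the sum of $\omega_u\omega_v$ over the edges of the forest is at most $ab$. By \eqref{eq:variance} and (P2),
\[\sum_v\omega_v(1-\omega_v)^2\ \ge\ \frac{(a+b)^2-a^2-Q-ab}{a+b}\ =\ b-\frac Q{a+b}.\]
Since $\sum_v\omega_v=a+b$, this says that $\sum_v(2\omega_v^2-\omega_v^3)\le a+Q/(a+b)$. Every weight other than $\omega_{v^*}$ is at most $\nu:=\min(a,b)$. Hence
\begin{align*}
\sum_v(3\omega_v^2-2\omega_v^3)&=3\sum_v(2\omega_v^2-\omega_v^3)-\sum_v(3\omega_v^2-\omega_v^3)\\
&\le1-(1-a)^3+Q\Big(\frac3{a+b}-3+\nu\Big).
\end{align*}
We are done if the last bracket is nonpositive. Otherwise, since $Q\le\nu b$, it suffices to show that
\[F(b):=\nu b\Big(\frac3{a+b}-3+\nu\Big)\le(1-a)^3.\]

\paragraph{Case 1: $b\le\max(a,1-a)$.}
We may assume $F(b)>0$, and then replacing $\nu$ by $b$ can only increase $F(b)$. With $\zeta=1-a-b$, a direct expansion gives
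\[(1-a)^3-b^2\Big(\frac3{a+b}-3+b\Big)=\zeta^2\Big(\frac{3ab}{a+b}+\zeta\Big).\]
If $b\le1-a$, then $\zeta\ge0$. If $b\le a$, then $3ab/(a+b)\ge3b/2$ and $\zeta\ge-b$. In both cases the right-hand side is nonnegative.

\paragraph{Case 2: $b>\max(a,1-a)$.}
In this range $\nu=a$. Also $(a+b)^2\ge2a$, because $a+b\ge2a$ and $a+b\ge1$. Therefore
\[F'(b)=a\Big(\frac{3a}{(a+b)^2}-3+a\Big)<0.\]
So $F(b)\le F(\max(a,1-a))$, and Case 1 applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
First let $S\subset V$. Consider an edge $e=uv$ and a third vertex $w$. Since $G$ has no triangle, (P2) gives
\[d(j_e,w)^2=\frac{d(u,w)^2+d(v,w)^2}2-\frac14\ge\frac54.\]
So every client has truncated cost at least $c_0$, and a client whose edge lies inside $V\setminus S$ has truncated cost $(1+\gamma)c_0$. Inequality \eqref{eq:disc} follows from (P3) with $\mu=1-|S|/m$, because $\mu^2\ge\mu-1/4$.

Now let $S$ be arbitrary. We claim that fewer than $g$ vertices lie within distance $1-\eta$ of any point $z$. Indeed, any $g$ vertices induce a forest by (P1), so at least $g/2$ of them are pairwise non-adjacent. By \eqref{eq:variance} and (P2), the mean squared distance of those vertices from $z$ is at least $1-2/g>(1-\eta)^2$. This proves the claim. In particular, the vertices within distance $1-\eta$ of $z$ induce a forest.

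Let $r_v=\min(d(v,S),1)$. We apply Lemma~\ref{lem:center} to each $z\in S$, and use $\psi(r)\le3\eta^2$ for $r>1-\eta$. This gives
\begin{equation}\label{eq:budget}
\frac1m\sum_{v\in V}\psi(r_v)\le\frac{|S|}m+3\eta^2.
\end{equation}
Let $\mu_s$ be the fraction of vertices with $r_v>s$. By (P3), and then by $\mu_s^2\ge2(1-s)\mu_s-(1-s)^2$,
\begin{align*}
\frac1{|E|}\sum_{uv\in E}\min(r_u,r_v)^2&\ge\int_0^12s\,\mu_s^2\,ds-\eta\\
&\ge\frac1m\sum_v\int_0^{r_v}4s(1-s)\,ds-\frac16-\eta\\
&=\frac2{3m}\sum_v\big(1-\psi(r_v)\big)-\frac16-\eta\ \ge\ \frac12-\frac{2|S|}{3m}-3\eta,
\end{align*}
where the last step uses \eqref{eq:budget}. By (P4) and \eqref{eq:concave}, all but an $\eta$ fraction of the edges $e=uv$ have
\[\bar c(j_e,S)/c_0\ge1+\gamma\min(r_u,r_v)^2-4\eta.\]
Each remaining edge falls short of this bound by at most $5$. Since $3\gamma+4+5\le21$, inequality \eqref{eq:cont} follows.
\end{proof}

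\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $k=\lceil m/2\rceil$. Open every vertex to extent $1/2$, and split each client equally between the endpoints of its edge. This is feasible and uses only nearest facilities, so $L=c_0|E|$. If $|S|\le(1+\delta)k$, then $|S|/m\le1/2+\delta/2+1/m$. Lemma~\ref{lem:main} now gives both bounds, once $21\eta+4/m\le\eps$.
\end{proof}

\begin{remark}
The bounds in Lemma~\ref{lem:main} are linear in $|S|$. They therefore also hold for random solutions that have at most $k$ centers in expectation. (When $|S|>2m$, the right-hand side of \eqref{eq:cont} is negative.) So no Lagrangian Multiplier Preserving guarantee relative to the standard LP can be better than $\rd$, or than $\rc$ in the continuous case.
\end{remark}

\begin{remark}
The gap of $5/3$ also holds for the semidefinite relaxation of Peng and Wei~\cite{PW}. Let $K_v$ be the set of clients on edges at $v$, and sum $\mathbf1_{K_v}\mathbf1_{K_v}^{\top}/(2|K_v|)$ over the non-isolated vertices. The resulting matrix $X$ is nonnegative, positive semidefinite, and stochastic, and its trace is at most $k$. Its objective value is $\frac12\sum_{j,j'}X_{j,j'}\,c(j,j')=\frac12\sum_v\cost(K_v)\le|E|/4$.
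\end{remark}

\section{Construction of the Graph}\label{sec:graph}

In this section we prove Proposition~\ref{prop:graph}.

\subsection{The sample and setup}

Fix an integer $q\ge1+2/\eta$. All asymptotic notation refers to $n\to\infty$, with $\eta$, $g$, and $q$ fixed. Let $s_1,\dots,s_q$ be the standard basis vectors of $\BR^q$, scaled by $1/\sqrt2$. Identify a word $w\in[q]^n$ with the point $(s_{w_1},\dots,s_{w_n})\in\BR^{qn}$. Squared distance is then Hamming distance.

The Hamming graph joins two words when they differ in one position. It has $M=q^n$ vertices and degree $n(q-1)$. Let $A$ be its adjacency matrix. Then $A+nI$ is a sum of all-ones blocks, one for each axis-parallel line, so
\begin{equation}\label{eq:psd}
A\succeq-nI.
\end{equation}

Let $p=n^{-3/4}$ and $D=pn(q-1)$, so that $D\to\infty$. Keep each word independently with probability $p$. Let $V_0$ be the set of kept words, let $\xi$ be its indicator vector, and put $\deg(w)=(A\xi)_w$ for every word $w$. Let $V$ consist of the words of $V_0$ that lie on no cycle of length at most $g$ inside $V_0$, and let $G$ be the subgraph induced by $V$. Properties (P1) and (P2) hold by construction.

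\begin{lemma}\label{lem:degrees}
With probability $1-o(1)$, both $|V_0|$ and $m=|V|$ are $(1+o(1))pM$, and
\begin{equation}\label{eq:degrees}
\sum_{w\in[q]^n}(\xi_w+p)\,|\deg(w)-D|=o(pMD),\qquad\sum_{v\in V}|\deg_G(v)-D|=o(mD).
\end{equation}
\end{lemma}

\begin{proof}
The size of $V_0$ is binomial with mean $pM\to\infty$. The variable $\deg(w)$ is independent of $\xi_w$, and $\BE|\deg(w)-D|\le\sqrt D$. Markov's inequality gives the first estimate in \eqref{eq:degrees}.

A cycle of length $\ell$ cannot change a position exactly once, so it changes at most $\lfloor\ell/2\rfloor$ positions. For $3\le\ell\le g$, the expected number of such cycles inside $V_0$ is therefore
\[O\big(Mn^{\lfloor\ell/2\rfloor}p^\ell\big)=O(pMn^{-1/4}).\]
So with probability $1-o(1)$ we delete $o(pM)$ words. By the first estimate their degrees sum to $o(pMD)$, and the remaining claims follow.
\end{proof}

In particular, $2|E|=(1+o(1))mD$.

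\subsection{Every set contains its share of edges}

We transfer \eqref{eq:psd} to the sample. Let $H$ be the set of vectors $h$ with $|h_w|\le\xi_w+p$ for every word $w$.

\begin{lemma}\label{lem:sketch}
With probability $1-o(1)$, we have $\max_{h\in H}\sum_w(\xi_w-p)\,|(Ah)_w|=o(pMD)$.
\end{lemma}

\begin{proof}
Let $\sigma=1/\log^2n$. A \emph{sketch} is a vector $\hat h$ with entries in $\{0,\pm1/\sigma\}$ and at most $10\sigma pM$ nonzero entries. The number of sketches is $\exp(O(\sigma pM\log n))=\exp(O(pM/\log n))$.

For a sketch $\hat h$, let $\phi_w=\min(|(A\hat h)_w|,3D)$. Let $\tau=\log^{-1/3}n$. By Bernstein's inequality,
\[\Pr\Big[\sum_w(\xi_w-p)\phi_w>3\tau pMD\Big]\le\exp(-\tau^2pM/3).\]
By a union bound, with probability $1-o(1)$ this event occurs for no sketch. Fix such an outcome $\xi$ that also satisfies Lemma~\ref{lem:degrees}.

Given $h\in H$, independently set $\hat h_w=\operatorname{sign}(h_w)/\sigma$ with probability $\sigma|h_w|$, and $\hat h_w=0$ otherwise. The expected number of nonzero entries is at most $3\sigma pM$. The variable $(A\hat h)_w$ has mean $(Ah)_w$ and variance at most $(\deg(w)+D)/\sigma$. By Cauchy--Schwarz and \eqref{eq:degrees},
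\[\BE\sum_w(\xi_w+p)\,|(Ah-A\hat h)_w|=O\big(pM\sqrt{D/\sigma}\big)=o(pMD).\]
By Markov's inequality, some outcome $\hat h$ is a sketch for which this sum is at most twice its expectation. Since $|(Ah)_w|\le\deg(w)+D$, the vector $\phi$ of this sketch satisfies
\[\big|\,|(Ah)_w|-\phi_w\big|\le|(Ah-A\hat h)_w|+|\deg(w)-D|.\]
So replacing $|(Ah)_w|$ by $\phi_w$ changes $\sum_w(\xi_w-p)|(Ah)_w|$ by $o(pMD)$. After the replacement, the sum is at most $3\tau pMD$. All of these bounds are uniform in $h$.
\end{proof}

We now verify (P3). Let $f$ be a vector with $|f_w|\le\xi_w$ for all $w$. For each $h\in H$, the vector $f'=p\cdot\operatorname{sign}(Ah)$ satisfies $(f-f')^\top Ah\le o(pMD)$, by Lemma~\ref{lem:sketch}. This expression is affine in $f'$ and linear in $h$. By the minimax theorem, a single vector $f'$ with entries in $[-p,p]$ satisfies the same bound for all $h\in H$. Taking $h=-(f+f')$ and using \eqref{eq:psd}, we get
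\begin{equation}\label{eq:form}
f^\top Af\ \ge\ f'^\top Af'-o(pMD)\ \ge\ -np^2M-o(pMD)\ =\ -\Big(\frac1{q-1}+o(1)\Big)mD.
\end{equation}
Let $U\subset V$ have $\mu m$ vertices and contain $e(U)$ edges, and take $f=\mathbf1_U-\mu\mathbf1_V$. By \eqref{eq:degrees},
\[f^\top Af=2e(U)-2\mu\sum_{v\in U}\deg_G(v)+2\mu^2|E|=2e(U)-\mu^2mD+o(mD).\]
With \eqref{eq:form}, this gives $e(U)/|E|\ge\mu^2-1/(q-1)-o(1)$, uniformly in $U$. So (P3) holds for large $n$.

\subsection{Centers reach clients through vertices}

It remains to verify (P4). Call an edge $e=uv$ \emph{exceptional} for a point $z$ if
\[d(j_e,z)^2<\tfrac14+\min\big(d(u,z),\,d(v,z),\,1\big)^2-\eta.\]
An edge that violates the inequality in (P4) is exceptional for the center nearest to its midpoint. So it suffices to count exceptional edges.

Let $\theta=\eta/3$ and $h=\lceil4/\theta^2\rceil$. A \emph{frame} is a pair $(o,J)$, where $o$ is a word and $J$ is a set of $h$ positions. Its \emph{cells} are the following disjoint sets of words. The cell $P_0$ contains the words that agree with $o$ outside $J$. For each position $r\notin J$, the cell $P_r$ contains the words whose only disagreement with $o$ outside $J$ is at $r$. Each cell has at most $q^{h+1}$ words.

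\begin{lemma}\label{lem:frame}
For every point $z$, there is a frame such that each edge exceptional for $z$ has both endpoints in the same cell.
\end{lemma}

\begin{proof}
We may assume that $z$ has an exceptional edge. Then $z$ is within distance $\sqrt5/2+1/2<2$ of some word $o$. Write $z=(z_1,\dots,z_n)$ with $z_r\in\BR^q$. At most $h$ positions have $\|z_r-s_{o_r}\|>\theta$. Choose $J$ to contain them.

Consider an edge $e=uv$ whose endpoints differ at position $r$. Call a position outside $J\cup\{r\}$ \emph{wrong} if $u$ and $v$ disagree with $o$ there. Each wrong position contributes at least $(1-\theta)^2\ge1-2\theta$ to $d(j_e,z)^2$.

\paragraph{Case 1: $r\in J$.}
If there are two wrong positions, then $d(j_e,z)^2\ge2-4\theta>5/4$, so $e$ is not exceptional. Otherwise $u$ and $v$ lie in the same cell.

\paragraph{Case 2: $r\notin J$.}
Block $r$ of $j_e$ is at distance at least $1/2$ from each of $s_1,\dots,s_q$. So it contributes at least $(1/2-\theta)^2$ to $d(j_e,z)^2$. There are three subcases.
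\begin{enumerate}
\item[a)] There is a wrong position. Then $d(j_e,z)^2\ge5/4-3\theta$, so $e$ is not exceptional.
\item[b)] One endpoint, say $u$, has $u_r=o_r$. Then $d(j_e,z)^2-d(u,z)^2\ge(1/2-\theta)^2-\theta^2=1/4-\theta$, so $e$ is not exceptional.
\item[c)] Neither a) nor b) holds. Then $u,v\in P_r$.\qedhere
\end{enumerate}
\end{proof}

For a frame $(o,J)$, let $Z(o,J)$ be the number of positions $r\notin J$ such that $P_r$ contains at least two words of $V_0$. These events are independent, and each has probability at most $q^{2h+2}p^2$. With $T=2h+2$, summing over the at most $Mn^h$ frames gives
\[\BE\sum_{(o,J)}\binom{Z(o,J)}T\le Mn^h\big(nq^{2h+2}p^2\big)^T=O(M/n)=o(pM).\]
So with probability $1-o(1)$, this sum is at most $pM$.

Now let $|S|\le2m$. By Lemma~\ref{lem:frame}, the edges exceptional for points of $S$ lie inside the cells of at most $2m$ distinct frames. The cells of one frame contain at most $q^{2h+2}(1+Z)$ edges of $G$, and $Z\le T+\binom ZT$. The number of exceptional edges is therefore at most
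\[q^{2h+2}\big(2m(T+1)+pM\big)=O(m)=o(|E|).\]
Hence (P4) holds for large $n$. This completes the proof of Proposition~\ref{prop:graph}.

\section{Lower Bound for All Polynomial-Size LPs}\label{sec:all}

\subsection{Additional preliminaries}

For $\chi\in\{0,1\}^V$, let $\operatorname{uncut}(\chi)$ be the number of edges whose endpoints receive the same value. The next lemma is known~\cite{FM,CMM}, and we include a short proof.

\begin{lemma}\label{lem:local}
For every $t\ge2$ and $\alpha>0$, there is a $g$ with the following property. In any graph with $E\neq\emptyset$ and no cycle of length at most $g$, the function $\operatorname{uncut}(\chi)-\alpha|E|$ is not a sum of nonnegative $t$-juntas.
\end{lemma}

\begin{proof}
Choose $\lambda\in(0,1)$ and $\kappa>0$ with $\arccos(\lambda/(1+\kappa))<\pi\alpha$. Choose an integer $\ell\ge1$ with $t\lambda^\ell\le\kappa$, and let $g=t^2\ell$. Writing $\operatorname{dist}$ for graph distance, define
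\[\Sigma(u,v)=(-\lambda)^{\operatorname{dist}(u,v)}\,\mathbf1[\operatorname{dist}(u,v)\le\ell]+\kappa\,\mathbf1[u=v].\]

We claim that $\Sigma$ is positive semidefinite on every set $W$ of at most $t$ vertices. Take a shortest path for each pair in $W$ at distance at most $\ell$. Together with $W$, these paths form a graph $F$ with at most $g$ edges, which must be a forest. The matrix $(-\lambda)^{\operatorname{dist}_F(u,v)}$ is positive semidefinite. Indeed, it is the covariance of random signs that are uniform at the roots and flip along each edge with probability $(1+\lambda)/2$. On $W$, its entries differ from those of $\Sigma-\kappa I$ by at most $\lambda^\ell$. Since $t\lambda^\ell\le\kappa$, the claim follows.

For each such $W$, draw a centered Gaussian vector with covariance $\Sigma|_W$, and let $\chi_v$ record the sign of coordinate $v$. These distributions agree on intersections. They therefore define a linear functional on the span of the $t$-juntas, which maps the constant function $1$ to $1$ and is nonnegative on nonnegative $t$-juntas. Each edge is uncut with probability $\arccos(\lambda/(1+\kappa))/\pi<\alpha$. So the functional is negative on $\operatorname{uncut}(\chi)-\alpha|E|$.
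\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta>0$ be sufficiently small in terms of $\eps$, and choose $t\ge2$ with $\beta t>C$. Let $\Delta$ be the cost of distance $\sqrt{37}/2$, minus $c_0$. Take $G$ from Proposition~\ref{prop:graph}, with $g>2C/\eta$ large enough for Lemma~\ref{lem:local} to apply with $\alpha=2\eta c_0/\Delta$. The graph $G$ stays fixed as $k$ grows.

\paragraph{The solutions.}
The facilities are the pairs $(i,b)$ with $i\in[k]$ and $b\in\{0,1\}$. There is an \emph{anchor} client for each $i\in[k]$, and a client $(i,i',b)$ for all $i<i'$ and $b\in\{0,1\}$. This makes $k^2$ clients.

For $\chi\in\{0,1\}^k$, the solution $\sigma_\chi$ opens the $k$ facilities $(i,\chi_i)$. It assigns anchor $i$ to $(i,\chi_i)$. It assigns $(i,i',b)$ to $(i',b)$ if $\chi_{i'}=b$, and to $(i,\chi_i)$ otherwise.

\paragraph{The instances.}
Fix an order on $V$. For an $m$-subset $I\subset[k]$, identify $I$ with $V$ in this order, and build an instance in $\BR^{d}\times\BR$ as follows. For $v\in I$, put facility $(v,b)$ at the point $(v,3b)$. For each edge $e=uv$, put client $(u,v,b)$ at $(j_e,3b)$ with weight $1$. For $i\notin I$, put anchor $i$, with weight $1$, and both facilities $(i,0)$ and $(i,1)$ at one point, very far from all other points. All other clients have weight $0$.

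In $\sigma_\chi$, both clients of a cut edge travel distance $1/2$. For an uncut edge, one client travels $1/2$ and the other travels $\sqrt{37}/2$. So the cost of $\sigma_\chi$ in instance $I$ is
\begin{equation}\label{eq:cutcost}
2c_0|E|+\Delta\cdot\operatorname{uncut}(\chi_I).
\end{equation}

\paragraph{Every integral solution is expensive.}
Let $S$ have at most $k+C$ centers. If the anchors are far enough apart, then either $S$ costs more than $2\rd c_0|E|$, or each of the $k-m$ anchors has its own center far from all other clients. In the second case, let $S_b$ consist of the centers within distance $\sqrt5/2$ of some client $(j_e,3b)$. Since $3>\sqrt5$, the sets $S_0$ and $S_1$ are disjoint. Hence $|S_0|+|S_1|\le m+C$.

Projecting $S_b$ onto the hyperplane of copy $b$ does not increase its distance to any client of that copy. We apply Lemma~\ref{lem:main} to both copies and add the bounds, using $\gamma C/(2m)\le\eta$. This shows that $S$ costs at least $2c_0|E|(\rc-22\eta)$. If $S$ consists of facilities, then it costs at least $2c_0|E|(\rd-22\eta)$.

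\paragraph{The relaxation is cheap on some instance.}
Suppose the relaxation has size $r\le k^C$ and value at least $2c_0|E|(1+\eta)$ on every instance $I$. Let
\[f(\chi)=\Delta\cdot\operatorname{uncut}(\chi)-2\eta c_0|E|\qquad\text{for }\chi\in\{0,1\}^m.\]
By Farkas' lemma, the function $\Lambda_I-2c_0|E|(1+\eta)$ equals, on $P$, a nonnegative constant plus a nonnegative combination of the slacks of the $r$ inequalities. Evaluate this identity at the points $p_{\sigma_\chi}$ and use \eqref{eq:cutcost}. The coefficients depend only on $I$, and the slacks depend only on $\chi$. Hence $f\ge0$, and the matrix with entries $f(\chi_I)$ has nonnegative rank at most $k^C+1$.

By Lemma~\ref{lem:local} and Theorem~\ref{thm:lift}, this rank is at least $k^{\beta t}$, which is a contradiction for large $k$. So the value is less than $2c_0|E|(1+\eta)$ on some instance, and the theorem follows.
\end{proof}

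\begin{remark}
An LP for the continuous problem usually contains many more candidate centers. The proof covers this case: the solutions $\sigma_\chi$ never use the additional facilities, and the bound $\rc$ holds wherever they are placed.
\end{remark}

\section{Polynomial-time Algorithm for Clusters of Small Radius}\label{sec:alg}

In this section the objective is $k$-means, and we prove Theorem~\ref{thm:alg}.

\subsection{The algorithm and setup}

Choose $\eta>0$ with $(1+2\eta)^2\le1+\eps$. Consider the closed balls that are centered at the mean of a multiset of $\lceil1/\eta^2\rceil$ clients and have a client on their boundary. Let $\mathcal B$ be the family of client sets of these balls. It has polynomial size. We solve the following LP, which has a variable $x_{B,j}$ only when $j\in B$.
\begin{align*}
\text{minimize }\sum_{B\in\mathcal B}w_B\quad\text{subject to}\quad&\sum_{B\ni j}x_{B,j}=1,\qquad0\le x_{B,j}\le y_B,\qquad\sum_By_B\le k,\\
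&w_B\ge\sum_{j\in B}x_{B,j}\,c(j,j')\quad\text{for all }j'\in B.
\end{align*}
Thus each ball pays for the worst choice of center among its clients. Let $W$ be the optimal value.

\begin{lemma}\label{lem:relax}
For every partition $K_1,\dots,K_k$, the value $W$ is at most the bound in Theorem~\ref{thm:alg}.
\end{lemma}

\begin{proof}
Let $K$ be a part, with centroid $z$ and radius $R=R(K)$. The mean of $\lceil1/\eta^2\rceil$ independent random points of $K$ has expected squared distance at most $\eta^2R^2$ from $z$. So some such mean is within $\eta R$ of $z$. Let $B\in\mathcal B$ be given by the smallest ball around this mean that contains $K$. Every $j'\in B$ is within $(1+2\eta)R$ of $z$, so
\[\sum_{j\in K}c(j,j')=\cost(K)+|K|\,d(z,j')^2\le\cost(K)+(1+\eps)|K|R^2.\]
Opening this ball for each part, and assigning the part to it, gives a feasible solution of the required value.
\end{proof}

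To round, we keep the fraction $\theta_B$ of each ball that is still unused, starting from $\theta_B=1$. For a client $j$, let
\[Y_j=\sum_{B\ni j}\theta_By_B,\qquad m_j=\sum_{B\ni j}\theta_Bx_{B,j},\]
and note that $m_j\le\min(1,Y_j)$. While some $Y_j$ is positive, we perform the following step, for $t=1,2,\dots$
\begin{enumerate}
\item Let $j_t$ be a client with the largest $Y_j$, and let $\mu_t=\min(1,Y_{j_t})$.
\item Multiply $\theta_B$ by $1-\mu_t/Y_{j_t}$, simultaneously for all $B\ni j_t$.
\end{enumerate}
Step $t$ decreases $\sum_B\theta_By_B$ by $\mu_t$, so $\sum_t\mu_t\le k$. A step with $\mu_t<1$ makes $Y_{j_t}$ zero, so there are at most $k+|\clients|$ steps. Also, $\mu_1=1$.

\subsection{Analysis}

\begin{lemma}\label{lem:round}
If each $j_t$ is opened independently with probability $\mu_t$, then the expected cost is at most $W$.
\end{lemma}

\begin{proof}
Let $a_{t,j}$ be the decrease of $m_j$ in step $t$. Since $x_{B,j}\le y_B$, we have $a_{t,j}\le\mu_t$. Every ball used in step $t$ contains $j_t$, so the LP constraints give
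\begin{equation}\label{eq:moved}
\sum_t\sum_ja_{t,j}\,c(j,j_t)\le W.
\end{equation}

Fix a client $j$, and let $S_t$ be the set of centers opened in the first $t$ steps. We show by induction that, after step $t$,
\begin{equation}\label{eq:invariant}
(1-m_j)\,\BE[c(j,S_t)]\le\sum_{s\le t}a_{s,j}\,c(j,j_s).
\end{equation}
For $t=1$ this is an equality, because $\mu_1=1$. For $t>1$, let $m$ be the value of $m_j$ before the step, and write $a=a_{t,j}$ and $\mu=\mu_t$. The choice of $j_t$ ensures that $m\le\mu$. Together with $a\le\mu$, this gives $a(1-\mu)\le\mu(1-m)$, that is, $a\le\mu(1-m+a)$.

Condition on $S_{t-1}$, and let $b=c(j,S_{t-1})$. Then
\begin{align*}
(1-m+a)\,\BE[c(j,S_t)\mid S_{t-1}]&=(1-m+a)\Big(b-\mu\max\big(b-c(j,j_t),0\big)\Big)\\
&\le(1-m+a)\,b-a\big(b-c(j,j_t)\big)\\
&=(1-m)\,b+a\,c(j,j_t).
\end{align*}
This proves \eqref{eq:invariant}. At the end $m_j=0$, so summing over $j$ and applying \eqref{eq:moved} proves the lemma.
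\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The expected cost in Lemma~\ref{lem:round} is
\[\Phi(\mu)=\sum_{j\in\clients}\int_0^\infty\prod_{t:\,c(j,j_t)\le s}(1-\mu_t)\,ds.\]
It is finite because $\mu_1=1$, and it can be computed exactly. If we raise one coordinate of $\mu$ and lower another at the same rate, then $\Phi$ is a concave function of the change. So, while two coordinates are fractional, we can make one of them integral without changing their sum or increasing $\Phi$. If one fractional coordinate remains, we round it up. Since $\sum_t\mu_t\le k$, this opens at most $k$ centers, at cost at most $W$. Lemma~\ref{lem:relax} completes the proof.
\end{proof}

\end{document}
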